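\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathfrak A}
\newcommand{\B}{\mathfrak B}
\newcommand{\D}{\mathfrak D}
\newcommand{\M}{\mathfrak M}
\newcommand{\N}{\mathbb N}
\newcommand{\per}{{\mathrm{per}}}
\newcommand{\pH}{\mathrm{pH}}
\newcommand{\LH}{\mathrm{LH}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\qcsp}{\mathsf{QCSP}}
\newcommand{\ba}{\mathbf a}
\newcommand{\apart}{\mathrel{\#}}

\title{Algebraic Preservation Theorems for Quantified\\ Constraint Satisfaction over Countable Structures}
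\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and M\"uller showed that surjective periomorphisms characterize positive Horn definability in $\aleph_0$-categorical structures. We extend their theorem to all countable structures. The extension uses one infinitary connective, which can be eliminated in the $\aleph_0$-categorical case. We also refine the theorem by matching each bound on the number of universal quantifier blocks with a clone of finitary operations. We then show that surjective polymorphisms, even of infinite arity, cannot replace surjective periomorphisms. Indeed, two $\aleph_0$-categorical structures with the same surjective polymorphisms can have quantified constraint satisfaction problems that are in L and PSPACE-complete, respectively. Finally, we give a homogeneous structure whose positive Horn alternation hierarchy is strict, which answers a question of Chen and M\"uller.
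\end{abstract}

\section{Introduction}

How hard it is to evaluate sentences in a fixed structure $\A$ depends on the connectives and quantifiers that the sentences may use. Allowing $\{\wedge,\exists\}$ gives the \emph{primitive positive} sentences and the constraint satisfaction problem of $\A$. Allowing $\{\wedge,\exists,\forall\}$ gives the \emph{positive Horn} sentences and the quantified constraint satisfaction problem $\qcsp(\A)$. For infinite $\A$, the complexity of the latter problem has been classified for structures definable from equality~\cite{BC,ZMW}, and partially for structures definable from the order of the rationals~\cite{RSW}.

Adding a positive Horn definable relation to $\A$ does not change this complexity. One therefore wants an \emph{algebraic preservation theorem}, which identifies the definable relations as the invariants of a set of operations. For primitive positive logic the right operations are the polymorphisms, both in finite~\cite{Geiger,BKKR} and in $\aleph_0$-categorical structures~\cite{BN}. For positive Horn logic in finite structures they are the surjective polymorphisms~\cite{BBCJK}.

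Chen and M\"uller~\cite{CM} treated positive Horn logic in $\aleph_0$-categorical structures. They introduced the \emph{periodic power} $\A^\per$, which consists of the periodic sequences in $\A^\N$, and called its homomorphisms to $\A$ \emph{periomorphisms}. Their main theorem says that the positive Horn definable relations of an $\aleph_0$-categorical structure are exactly the invariants of its surjective periomorphisms. This leaves three matters undecided: what happens without $\aleph_0$-categoricity, whether quantifier alternation can be controlled, and whether surjective polymorphisms would have sufficed. In this paper we address all three.

First, we remove the hypothesis of $\aleph_0$-categoricity. A \emph{limit Horn} formula is built like a positive Horn formula, but may also use the connective ``all but finitely many of $\varphi_0,\varphi_1,\ldots$ hold''. We prove that in \emph{every} countable structure, a relation is limit Horn definable if and only if all surjective periomorphisms preserve it (Theorem~\ref{thm:main}). In an $\aleph_0$-categorical structure the new connective reduces to a finite conjunction, so the theorem of Chen and M\"uller is a special case. In general, neither the connective nor countability can be dropped. For ordinary positive Horn formulas we give a separate criterion that holds in structures of any cardinality (Theorem~\ref{thm:all}).

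Second, our theorem keeps track of alternation. We define a derivative on clones, and iterate it to obtain a chain $\Pol(\A)=\Pol_0(\A)\supseteq\Pol_1(\A)\supseteq\cdots$ of clones of finitary operations. The invariants of $\Pol_n(\A)$ are exactly the relations definable with $n$ nested universal blocks. This is new for $\aleph_0$-categorical structures too, where it characterizes $\Sigma_{2n+1}$ positive Horn definability. We show that the chain can decrease at every finite step, in a single homogeneous structure with a finite language (Theorem~\ref{thm:strict}). Chen and M\"uller asked whether, in an $\aleph_0$-categorical structure, a $\Pi_t$ formula preserved by the surjective periomorphisms must be equivalent to a $\Pi_t$ positive Horn formula~\cite[Section~9]{CM}. Our structure shows that the answer is no for every $t$.

Third, surjective polymorphisms do not suffice (Section~\ref{sec:spol}). They fail for a structure definable from equality and one constant, and there they do not even determine the complexity of the QCSP. They also fail for a homogeneous model-complete core. In a further $\aleph_0$-categorical structure, the surjective homomorphisms $\A^I\to\A$ fail even when $I$ ranges over all sets. Thus no family of direct powers can take the place of the periodic power.

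\subsection*{Related work}
The closest work is~\cite{CM}, from which we take periodic powers, periomorphisms and the back-and-forth outline of the main lemma. Our ``back'' step is different: it uses a directed union where~\cite{CM} uses the Ryll-Nardzewski theorem. The connection between positive Horn sentences and homomorphic images of powers goes back to Bing~\cite{Bing} and Keisler~\cite{Keisler}.

Surjective polymorphisms were known to suffice for equality templates~\cite{BC}, and for $\aleph_0$-categorical $\A$ with $\A\cong\A^2$~\cite[Section~9]{CM}. We know of no earlier $\aleph_0$-categorical counterexample. In finite structures, positive Horn definability collapses to $\Pi_2$~\cite{Chen}. Chen, Madelaine and Martin~\cite{CMM} showed that the analogous collapse for containment between the theories of two structures can fail when one of them is infinite and $\aleph_0$-categorical.

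Describing the invariants of \emph{all} polymorphisms of an infinite structure by intersections and directed unions is classical~\cite{Romov,Szabo,Poeschel}; see also~\cite{Boerner}. Level $0$ of our theorem belongs to that theory and is not claimed as new. The use of infinitary formulas on countable structures follows the pattern of Scott's theorem on automorphism-invariant relations~\cite{Scott}. Bodirsky, Hils and Martin~\cite{BHM} went beyond $\aleph_0$-categoricity for primitive positive logic, using highly saturated extensions.

\section{Preliminaries from model theory}

\subsection{First-order logic}
Languages are countable and may contain function symbols. Structures $\A,\B,\ldots$ have nonempty universes $A,B,\ldots$, and finite sets count as countable. Equalities and falsity $\bot$ are atoms. Relations have finite positive arity. A formula $\varphi(\bar x)$, in which some of the variables $\bar x$ may be absent, defines the relation $\varphi(\A)$. For $S\subseteq A^{\ell+r}$ with $\ell\ge1$ and $r\ge0$ we put
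\[
\forall^rS:=\{\bar a\in A^\ell\mid (\bar a,\bar b)\in S\text{ for all }\bar b\in A^r\}.
\]
A formula is \emph{positive} if it is built from atoms by $\wedge,\vee,\exists,\forall$. Surjective homomorphisms preserve positive formulas.

\subsection{Periodic powers}
Let $A^\per$ be the set of periodic sequences $\N\to A$, and let $\A^\per$ be the substructure of $\A^\N$ on this set. The sequence that repeats $a_0,\ldots,a_{k-1}$ is written $\langle a_0\cdots a_{k-1}\rangle$. An $\ell$-tuple $\ba$ from $A^\per$ has \emph{columns} $\ba(i)\in A^\ell$ for $i\in\N$. The set $\col(\ba)$ of its columns is finite. We write $\langle\bar a_0\cdots\bar a_{k-1}\rangle$ for the tuple whose $i$th column is $\bar a_{i\bmod k}$.

\subsection{$\aleph_0$-categoricity and homogeneity}
The following facts can be found in~\cite{Hodges}. By the Ryll-Nardzewski theorem, a countable structure is $\aleph_0$-categorical exactly when it has finitely many definable relations of each arity. Equivalently, its automorphism group has finitely many orbits on tuples of each length.

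Let $\mathcal K$ be a class of finite structures in a finite relational language that is closed under isomorphisms and substructures and has joint embedding and amalgamation. Its \emph{Fra\"iss\'e limit} is homogeneous and $\aleph_0$-categorical, and eliminates quantifiers. It has the \emph{extension property}: every one-point extension in $\mathcal K$ of a finite substructure is realized in the limit. An $\aleph_0$-categorical structure is a \emph{model-complete core} if its endomorphisms preserve all first-order formulas.

\section{Preliminaries from constraint satisfaction}

\subsection{Positive Horn formulas}
Let $\pH_n$ be the set of formulas that consist of a prefix $\exists^*(\forall^*\exists^*)^n$ and a conjunction of atoms; blocks may be empty. These are the $\Sigma_{2n+1}$ positive Horn formulas. Up to logical equivalence, $\pH_n$ is closed under $\exists$ and $\wedge$: rename bound variables and merge corresponding blocks. We use the following fact from~\cite[Sections 3 and 4]{CM}.

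\begin{lem}\label{lem:los}
A positive Horn formula holds of a tuple in a direct product, or in a periodic power, if and only if it holds in every coordinate.\qed
\end{lem}

\subsection{Quantified constraints}
The problem $\qcsp(\A)$ asks whether a given prenex positive Horn sentence is true in $\A$. Its restriction to sentences in $\pH_n$ is $\qcsp_n(\A)$.

\subsection{Preservation and clones}
Let $h$ map $A^I$ or $A^\per$ to $A$. We apply $h$ to tuples entry by entry. It \emph{preserves} a relation $R$ if $h(\ba)\in R$ whenever all columns of $\ba$ lie in $R$. For a $k$-ary operation $f$, the tuple $f(\bar a_0,\ldots,\bar a_{k-1})$ arises by applying $f$ to the rows of the matrix with columns $\bar a_0,\ldots,\bar a_{k-1}$.

A \emph{polymorphism} of $\A$ is a homomorphism $\A^k\to\A$ with $1\le k<\omega$, and a \emph{periomorphism} is a homomorphism $\A^\per\to\A$. In both cases, being a homomorphism means preserving the relations defined by atoms. We write $\Pol(\A)$ for the set of polymorphisms, $\Pol(\Gamma)$ for the set of finitary operations preserving all relations in $\Gamma$, and $\Inv(C)$ for the set of relations preserved by all maps in $C$.

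A \emph{clone} is a set of finitary operations that contains the projections and is closed under composition. Each $\Pol(\Gamma)$ is a clone. For a clone $C$, the least member of $\Inv(C)$ containing $R$ is
\[
C[R]:=\{g(\bar a_0,\ldots,\bar a_{m-1})\mid g\in C\text{ of any arity }m,\ \bar a_0,\ldots,\bar a_{m-1}\in R\}.
\]

\section{Limit Horn formulas}

This section introduces the logic of our main theorem. Given formulas $\varphi_0,\varphi_1,\ldots$ whose free variables lie in one finite set, the formula $\liminf_n\varphi_n$ holds when all but finitely many $\varphi_n$ hold.

\begin{defi}
For an ordinal $\alpha\le\omega_1$, let $\LH_\alpha$ be the least set of formulas that is closed under $\wedge$, $\exists$ and $\liminf$, and that contains the atoms and all formulas $\forall\bar y\varphi$ with $\varphi\in\LH_\beta$ and $\beta<\alpha$. The members of $\LH_{\omega_1}$ are the \emph{limit Horn} formulas. The set of relations defined in $\A$ by formulas of $\LH_\alpha$ is $[\A]_\alpha$.
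\end{defi}

Countable subsets of $\omega_1$ are bounded, so $\LH_{\omega_1}$ is the union of the earlier levels. Hence it is the closure of the atoms under $\wedge,\exists,\forall$ and $\liminf$. Also, $\pH_n\subseteq\LH_n$.

Call a set of relations on $A$ \emph{limit-closed} if it is closed under primitive positive definitions and, in each arity, under arbitrary intersections and directed unions. Let $\Gamma_\alpha$ consist of the relations defined by atoms in $\A$ and the relations $\forall^rS$ with $S\in[\A]_\beta$ and $\beta<\alpha$. Thus $\Gamma_\alpha\subseteq[\A]_\alpha$.

\begin{lem}\label{lem:closed}
Every limit-closed set containing $\Gamma_\alpha$ contains $[\A]_\alpha$. If $\A$ is countable, then $[\A]_\alpha$ is limit-closed.
\end{lem}

\begin{proof}
The first statement holds because $\liminf_n\varphi_n$ defines the increasing union of the relations $\bigcap_{m\ge n}\varphi_m(\A)$.

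Let $A$ be countable. An intersection of subsets of $A^\ell$ equals the intersection of countably many of them: keep one for each excluded tuple. It is then the $\liminf$ of a sequence that lists each of these infinitely often. A directed union of subsets of $A^\ell$ is the union of an increasing sequence of them, and hence the $\liminf$ of that sequence. Closure under primitive positive definitions is immediate.
\end{proof}

\begin{lem}\label{lem:sound}
Let $h$ be a finitary operation on $A$ or a map $A^\per\to A$. Then $\Inv(\{h\})$ is limit-closed. If $h$ is surjective, it is also closed under each $\forall^r$.
\end{lem}

\begin{proof}
Only projections, directed unions and $\forall^r$ need comment. Let $\ba$ be a tuple from the domain of $h$.

If the columns of $\ba$ lie in a projection of an invariant relation $S$, choose witnesses so that equal columns get equal witnesses. The witnesses form a tuple $\mathbf c$ from the domain of $h$, and $(h(\ba),h(\mathbf c))\in S$. If the columns lie in a directed union, they lie in one of its members, since there are only finitely many. Finally, suppose the columns lie in $\forall^rS$ and $h$ is surjective. Any $\bar b\in A^r$ is of the form $h(\mathbf c)$. All columns of $(\ba,\mathbf c)$ lie in $S$, so $(h(\ba),\bar b)\in S$.
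\end{proof}

\begin{prop}\label{prop:elim}
In an $\aleph_0$-categorical structure, every limit Horn formula is equivalent to a positive Horn formula. For $n<\omega$, every formula of $\LH_n$ is equivalent to one of $\pH_n$.
\end{prop}

\begin{proof}
Use induction on the level and on the formula. Only $\liminf_i\varphi_i$ needs attention. By induction we may take the $\varphi_i$ to be of the required first-order form, so they define only finitely many relations. The $\liminf$ defines the intersection of those that occur infinitely often, and is therefore equivalent to a finite conjunction of formulas $\varphi_i$.
\end{proof}

\begin{exa}\label{exa:even}
Equip $\N$ with predicates for the set of odd numbers and for each set $U_n=\{0,2,\ldots,2n\}$. Quantifying a conjunction of atoms here gives a formula equivalent to a conjunction of atoms. So the set of even numbers is not positive Horn definable. Yet it is quantifier-free definable, and it equals $\liminf_nU_n$, so all periomorphisms preserve it. Hence the new connective is needed even for first-order definable relations.
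\end{exa}

\section{Derived clones}

We now define the operations that correspond to the levels $\LH_\alpha$. When $k$ divides $m$, let $e_{k,m}:A^k\to A^m$ repeat its argument $m/k$ times.

\begin{defi}
Let $C$ be a set of finitary operations on $A$. A $k$-ary $f\in C$ belongs to the \emph{derivative} $C'$ if, for all finite $X\subseteq A^k$ and finite $F\subseteq A$, there is $g\in C$, of some arity $m$ divisible by $k$, such that
\[
g\circ e_{k,m}\text{ agrees with }f\text{ on }X\qquad\text{and}\qquad F\subseteq g(A^m).
\]
For $\alpha\le\omega_1$ put $\Pol_\alpha(\A):=\Pol(\A)\cap\bigcap_{\beta<\alpha}\Pol_\beta(\A)'$.
\end{defi}

Thus $\Pol_0(\A)=\Pol(\A)$ and $\Pol_{\alpha+1}(\A)=\Pol_\alpha(\A)'$, and at limit ordinals we intersect. The whole chain is determined by the polymorphism clone, with no reference to formulas. Surjective polymorphisms survive every step, since one can take $g=f$. Remark~\ref{rem:unc} will show that operations with finite image can survive as well.

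\begin{lem}\label{lem:der}
For every clone $C$ we have $C'=C\cap\Pol(\{\forall^rS\mid S\in\Inv(C),\ r\ge 0\})$. In particular, $C'$ is a clone.
\end{lem}

\begin{proof}
Let $f\in C'$ be $k$-ary and $S\in\Inv(C)$. Take $\bar a_0,\ldots,\bar a_{k-1}\in\forall^rS$ and $\bar b\in A^r$. Let $X$ be the set of rows of the matrix with columns $\bar a_i$, let $F$ be the set of entries of $\bar b$, and choose an $m$-ary $g$ as in the definition. Then $\bar b=g(\bar c_0,\ldots,\bar c_{m-1})$ for some $\bar c_i\in A^r$. The tuples $(\bar a_{i\bmod k},\bar c_i)$, $i<m$, lie in $S$. Applying $g$ gives $(f(\bar a_0,\ldots,\bar a_{k-1}),\bar b)\in S$. So $f$ preserves $\forall^rS$.

Conversely, let a $k$-ary $f$ belong to the right-hand side. Let $X$ and $F$ be given; we may assume both are nonempty. Let $\bar a_0,\ldots,\bar a_{k-1}$ be the columns of a matrix whose rows list $X$, and let $\bar b\in A^r$ list $F$. Put
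\[
S:=C\big[\{\bar a_0,\ldots,\bar a_{k-1}\}\times A^r\big].
\]
Each $\bar a_i$ lies in $\forall^rS$, so $(f(\bar a_0,\ldots,\bar a_{k-1}),\bar b)\in S$. Hence there are an $m$-ary $g\in C$ and indices $i_0,\ldots,i_{m-1}<k$ such that the image of $g$ contains $F$ and
\[
g(\bar a_{i_0},\ldots,\bar a_{i_{m-1}})=f(\bar a_0,\ldots,\bar a_{k-1}).
\]
Define $g^*\in C$ by
\[
g^*(x_0,\ldots,x_{km-1}):=g(x_{i_0},x_{k+i_1},\ldots,x_{(m-1)k+i_{m-1}}).
\]
The variables on the right are distinct, so $g^*$ has the same image as $g$. Moreover, $g^*\circ e_{k,km}$ agrees with $f$ on $X$.
\end{proof}

\begin{prop}\label{prop:sound}
For every structure $\A$ and every $\alpha\le\omega_1$, the set $\Pol_\alpha(\A)$ is a clone and preserves all relations in $[\A]_\alpha$.
\end{prop}

\begin{proof}
By induction and Lemma~\ref{lem:der}, $\Pol_\alpha(\A)$ is an intersection of clones and preserves $\Gamma_\alpha$. Now apply Lemmas~\ref{lem:closed} and~\ref{lem:sound}.
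\end{proof}

\section{Preservation theorem}

\begin{thm}[Main]\label{thm:main}
Let $\A$ be any countable structure, and let $R$ be a relation on $A$.
\begin{enumerate}[\upshape(1)]
\item $R$ is limit Horn definable in $\A$ if and only if every surjective periomorphism of $\A$ preserves $R$.
\item For each $\alpha\le\omega_1$, $R$ is definable in $\A$ by a formula of $\LH_\alpha$ if and only if every operation in $\Pol_\alpha(\A)$ preserves $R$.
\end{enumerate}
\end{thm}

Both parts rest on one lemma. For a limit-closed set $K$ and $Y\subseteq A^\ell$, let $K(Y)$ be the least member of $K$ that contains $Y$.

\begin{lem}\label{lem:main}
Let $K$ be a limit-closed set of relations on a countable set $A$. Let $\ba$ be a tuple from $A^\per$, and let $\bar b\in K(\col(\ba))$. Then some map $h:A^\per\to A$ preserves all relations in $K$ and satisfies $h(\ba)=\bar b$. If $K$ is closed under $\forall^1$, then $h$ can be chosen surjective.
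\end{lem}

\begin{proof}
Call a pair $(\mathbf c,\bar d)$ of tuples from $A^\per$ and $A$ \emph{good} if $\bar d\in K(\col(\mathbf c))$. The pair $(\ba,\bar b)$ is good.

\medskip\noindent\emph{Claim 1.} If $(\mathbf c,\bar d)$ is good and $c\in A^\per$, then $(\mathbf cc,\bar dd)$ is good for some $d\in A$.

\smallskip\noindent\emph{Proof of Claim 1.} Project the last coordinate out of $K(\col(\mathbf cc))$. The result belongs to $K$ and contains $\col(\mathbf c)$. It therefore contains $\bar d$.\hfill$\dashv$

\medskip\noindent\emph{Claim 2.} Suppose $K$ is closed under $\forall^1$. If $(\mathbf c,\bar d)$ is good and $d\in A$, then $(\mathbf cc,\bar dd)$ is good for some $c\in A^\per$.

\smallskip\noindent\emph{Proof of Claim 2.} Let $F$ range over the nonempty finite subsets of $A$, and put
\[
S:=\bigcup_F K(\col(\mathbf c)\times F).
\]
This union is directed, so $S\in K$ and $\forall^1S\in K$. Since $\forall^1S$ contains $\col(\mathbf c)$, it contains $\bar d$. Consequently $\bar dd\in K(\col(\mathbf c)\times F)$ for some $F=\{u_0,\ldots,u_{m-1}\}$. Let $n$ be a common period of the entries of $\mathbf c$, and set
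\[
c(i):=u_{\lfloor i/n\rfloor\bmod m}.
\]
Then $c$ is periodic and $\col(\mathbf cc)=\col(\mathbf c)\times F$, as required.\hfill$\dashv$

\medskip
The sets $A^\per$ and $A$ are countable. Starting from $(\ba,\bar b)$, use Claim~1 to build a chain of good pairs whose left sides exhaust $A^\per$. When Claim~2 is available, interleave it so that the right sides exhaust $A$.

Let $(\mathbf c,\bar d)$ be good and $S\in K$. For any indices $j_1,\ldots,j_r$, the relation defined by $S(x_{j_1},\ldots,x_{j_r})$ is in $K$. So if all columns of $(c_{j_1},\ldots,c_{j_r})$ lie in $S$, then $(d_{j_1},\ldots,d_{j_r})\in S$. Taking $S$ to be equality shows that the chain defines a function $h$. Taking $S$ arbitrary shows that $h$ preserves $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The forward direction of (1) follows from Lemmas~\ref{lem:closed} and~\ref{lem:sound} by induction on the level. That of (2) is Proposition~\ref{prop:sound}. For the converses we may assume $R\ne\emptyset$. To prove that $R$ belongs to a limit-closed set $K$, it suffices to show
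\begin{equation}\label{eq:hull}
K(Y)\subseteq R\quad\text{for all nonempty finite }Y=\{\bar a_0,\ldots,\bar a_{k-1}\}\subseteq R,
\end{equation}
because $R$ is then the directed union of these relations $K(Y)$.

(1) Let $K=[\A]_{\omega_1}$. It is limit-closed and closed under $\forall^1$. For $\bar b\in K(Y)$, Lemma~\ref{lem:main} gives a surjective periomorphism that maps $\langle\bar a_0\cdots\bar a_{k-1}\rangle$ to $\bar b$. So \eqref{eq:hull} holds when all surjective periomorphisms preserve $R$.

(2) We show by induction on $\alpha$ that
\[
\Pol_\alpha(\A)=\Pol(\Gamma_\alpha)\qquad\text{and}\qquad\Inv(\Pol_\alpha(\A))=[\A]_\alpha.
\]
For $\beta<\alpha$, the induction hypothesis and Lemma~\ref{lem:der} give
\[
\Pol_\beta(\A)'=\Pol\big(\Gamma_\beta\cup\{\forall^rS\mid S\in[\A]_\beta,\ r\ge0\}\big).
\]
Intersecting these sets with $\Pol(\A)$ yields the first equation.

For the second, let $R\in\Inv(\Pol_\alpha(\A))$ and $K=[\A]_\alpha$, and let $\bar b\in K(Y)$ with $Y$ as in \eqref{eq:hull}. By Lemma~\ref{lem:main}, some $h$ preserves $K$ and maps $\langle\bar a_0\cdots\bar a_{k-1}\rangle$ to $\bar b$. The operation $f(x_0,\ldots,x_{k-1}):=h(\langle x_0\cdots x_{k-1}\rangle)$ preserves $\Gamma_\alpha\subseteq K$, so it belongs to $\Pol_\alpha(\A)$. Hence $\bar b=f(\bar a_0,\ldots,\bar a_{k-1})\in R$, which proves \eqref{eq:hull}.
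\end{proof}

With Proposition~\ref{prop:elim} we obtain a statement about ordinary formulas. The equivalence of (a) and (b) below is the main theorem of~\cite{CM}.

\begin{cor}\label{cor:cat}
Let $\A$ be $\aleph_0$-categorical, and let $R$ be a relation on $A$. For each $n<\omega$, $R$ is $\pH_n$-definable if and only if $\Pol_n(\A)$ preserves $R$. Moreover, the following are equivalent:
\begin{enumerate}[\upshape(a)]
\item $R$ is positive Horn definable;
\item all surjective periomorphisms preserve $R$;
\item $\Pol_n(\A)$ preserves $R$ for some $n<\omega$;
\item $\Pol_\omega(\A)$ preserves $R$.\qed
\end{enumerate}
\end{cor}

\begin{cor}
Let $\A$ be $\aleph_0$-categorical, and let $\B$ be a structure on $A$ in a finite relational language. If $n<\omega$ and $\Pol_n(\A)\subseteq\Pol(\B)$, then for every $m$ there is a logspace many-one reduction from $\qcsp_m(\B)$ to $\qcsp_{m+n}(\A)$.
\end{cor}

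\begin{proof}
Replace each atom by a fixed $\pH_n$-definition with fresh bound variables. Merge the corresponding blocks of these definitions and append them to the prefix.
\end{proof}

For first-order definable relations, the equivalence of (a) and (b) needs less than $\aleph_0$-categoricity.

\begin{cor}
Let $\A$ be countable and $\aleph_0$-saturated, with no infinite strictly descending chain of positive Horn definable relations. Then a first-order definable relation is positive Horn definable if and only if all surjective periomorphisms preserve it.
\end{cor}

\begin{proof}
Let $K$ be the set of unions of increasing sequences of positive Horn definable relations. By the chain condition, each finite $Y\subseteq A^\ell$ lies in a least positive Horn definable relation $\hat Y$. Since $A$ is countable, $R\in K$ if and only if $\hat Y\subseteq R$ for all finite $Y\subseteq R$. Hence $K$ is closed under intersections and directed unions.

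Primitive positive definitions commute with increasing unions. By saturation, $\forall^r$ commutes with increasing unions of definable relations. Therefore $[\A]_{\omega_1}\subseteq K$. By saturation again, a definable relation that is an increasing union of definable relations equals one of them. Now apply Theorem~\ref{thm:main}(1).
\end{proof}

This applies, for instance, to the additive group of a rational vector space of dimension $\aleph_0$. Its nonempty positive Horn definable relations are solution sets of homogeneous linear systems.

\section{Characterization of the $\Pi_{2n+2}$-hull}

Corollary~\ref{cor:cat} shows that, for $\aleph_0$-categorical $\A$, the least $\pH_n$-definable relation containing $R$ is $\Pol_n(\A)[R]$. The same clone also handles prefixes that begin with a universal block.

\begin{thm}
Let $\A$ be $\aleph_0$-categorical, $R\subseteq A^\ell$ and $n<\omega$. Let $\tilde R$ be the set of $\bar b\in A^\ell$ such that, for every finite $F\subseteq A$, some $g\in\Pol_n(\A)$ has $F$ in its image and maps some tuples of $R$ to $\bar b$. Then $\tilde R$ is the least relation that contains $R$ and has a positive Horn definition with prefix $(\forall^*\exists^*)^{n+1}$.
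\end{thm}

\begin{proof}
Put $S_r:=\Pol_n(\A)[R\times A^r]$. By definition, $\tilde R=\bigcap_r\forall^rS_r$, and this contains $R$. Each $S_r$ is $\pH_n$-definable by Corollary~\ref{cor:cat}. Only finitely many of the relations $\forall^rS_r$ are distinct, so $\tilde R$ has a definition with the stated prefix. Conversely, suppose $R\subseteq\forall^rS$ with $S$ being $\pH_n$-definable. Then $R\times A^r\subseteq S$, so $S_r\subseteq S$ and $\tilde R\subseteq\forall^rS$.
\end{proof}

\section{Surjective polymorphisms}\label{sec:spol}

We now show that the surjective polymorphisms cannot be added to the list in Corollary~\ref{cor:cat}. Throughout this section, $P$ is the ternary relation defined by $x=y\vee y=z$.

\subsection{Guarded relations}
Given an equivalence relation $\approx$ on $A$, define
\begin{align*}
G_=(x,y,u,v)&\ :\Longleftrightarrow\ x\approx y\wedge(x=y\vee u=v),\\
G_{\neq}(x,y,u,v)&\ :\Longleftrightarrow\ x\approx y\wedge(x=y\vee u\ne v).
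\end{align*}

\begin{lem}\label{lem:guard}
Let either $D=A^I$ and $\mathcal B$ be the power set of $I$, or $D=A^\per$, $I=\N$ and $\mathcal B$ be the Boolean algebra of periodic subsets of $\N$. If $f:D\to A$ preserves $G_=$ and $G_{\neq}$, then one of the following holds.
\begin{enumerate}[\upshape(i)]
\item $f(x)=f(y)$ whenever $x(i)\approx y(i)$ for all $i\in I$.
\item There is an ultrafilter $\mathcal U$ of $\mathcal B$ such that $f(u)=f(v)$ if and only if $\{i\mid u(i)=v(i)\}\in\mathcal U$.
\end{enumerate}
Every map satisfying {\upshape(i)} preserves $G_=$ and $G_{\neq}$. Every map satisfying {\upshape(ii)} preserves $P$.
\end{lem}

\begin{proof}
Suppose (i) fails. Let $\mathcal U$ be the set of $J\in\mathcal B$ for which there are $x,y\in D$ that are equivalent in every coordinate, agree outside $J$, and satisfy $f(x)\ne f(y)$. Then $I\in\mathcal U$, and $\mathcal U$ is closed upwards.

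If $x,y$ witness $J_1\cup J_2\in\mathcal U$, let $z\in D$ agree with $y$ on $J_1$ and with $x$ elsewhere. Then $f(x)\neq f(z)$ or $f(z)\ne f(y)$, so $J_1\in\mathcal U$ or $J_2\in\mathcal U$.

Let $x,y$ witness $J\in\mathcal U$. If $u,v$ agree on $J$, then every column of $(x,y,u,v)$ lies in $G_=$, so $f(u)=f(v)$. In particular $I\setminus J\notin\mathcal U$, and it follows that $\mathcal U$ is an ultrafilter. If $u,v$ differ everywhere on $J$, then every column lies in $G_{\neq}$, so $f(u)\neq f(v)$. This proves (ii).

A map satisfying (i) sends any tuple with columns in $G_=$ or $G_{\neq}$ to a tuple $(a,a,b,c)$, which lies in both relations. The last assertion holds because an ultrafilter contains one of any two sets that cover $I$.
\end{proof}

\subsection{Equality with one constant}
The positive result of Bodirsky and Chen~\cite{BC} on equality templates breaks down as soon as one element is named.

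\begin{thm}\label{thm:const}
There are structures $\A$ and $\B$ on $\N$, in finite relational languages and first-order definable in $(\N,0)$, with the following properties.
\begin{enumerate}[\upshape(1)]
\item $\A$ and $\B$ have the same surjective polymorphisms, and these preserve every relation that is first-order definable in $(\N,0)$.
\item $P$ is not positive Horn definable in $\A$.
\item $\qcsp(\A)$ is in {\upshape L}, and $\qcsp(\B)$ is {\upshape PSPACE}-complete.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\pi:\N\to\{0,1\}$ send $0$ to $0$ and everything else to $1$, and let $\approx$ be its kernel. Put $\A=(\N,G_=,G_{\neq})$. Let $\B$ expand $\A$ by the eight ternary relations $\lambda_1\vee\lambda_2\vee\lambda_3$, where $\lambda_i$ is $x_i=0$ or $x_i\ne0$.

(1) Let $f$ be a surjective $k$-ary polymorphism of $\A$. In case (i) of Lemma~\ref{lem:guard} it would take at most $2^k$ values. So (ii) holds, with a principal ultrafilter. That is, $f(\bar x)=\sigma(x_i)$ for some $i$ and some permutation $\sigma$. This permutation preserves $\approx$, which is defined by $G_=(x,y,x,x)$. It must therefore map the infinite class into itself, and so $\sigma(0)=0$. Conversely, every operation of this form preserves all relations definable in $(\N,0)$.

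(2) Fix a bijection $g:\{0,1\}^\per\to\N$. The map $x\mapsto g(\pi\circ x)$ on $\N^\per$ satisfies (i), so it is a surjective periomorphism of $\A$. The triple $(\langle00\rangle,\langle01\rangle,\langle11\rangle)$ has its columns in $P$, but its image has three distinct entries. Now apply Corollary~\ref{cor:cat}.

(3) Let $\D$ have universe $\{0,1\}$ and interpret both relation symbols by $\{(x,y,u,v)\mid x=y\}$. Then $\pi:\A\to\D$ and $g:\D^\per\to\A$ are surjective homomorphisms. By Lemma~\ref{lem:los}, $\A$ and $\D$ satisfy the same positive Horn sentences.

Over $\D$, an instance without $\bot$ is a quantified conjunction of equalities. View the equalities as the edges of a graph on the variables. The instance is true exactly when no universal variable is connected to a variable quantified before it. This can be tested in logarithmic space, since undirected connectivity is in L~\cite{Reingold}.

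Quantified 3-satisfiability reduces to $\qcsp(\B)$ by reading $x\neq0$ as ``true''. A sentence with $n$ variables has the same truth value in $\B$ as in its substructure on $\{0,\ldots,n\}$, so the problem is in PSPACE.
\end{proof}

Since $\mathrm L\neq\mathrm{PSPACE}$, these two problems are not logspace equivalent. No complexity assumption is needed.

\begin{rem}\label{rem:unc}
Theorem~\ref{thm:main}(1) needs countability. Define $\A$ as above, but on an uncountable set. Periomorphisms satisfying (i) have countable image, so all surjective periomorphisms preserve $P$.

On the other hand, let $C\subseteq\Pol(\A)$ be the set of finitary operations satisfying (i). A $k$-ary member of $C$ is given by an arbitrary map $\{0,1\}^k\to A$. If $k$ divides $m$ and $2^m-2^k\geq|F|$, this map extends along $e_{k,m}$ to a map on $\{0,1\}^m$ whose image contains $F$. So $C'=C$. As the derivative is monotone, $C\subseteq\Pol_{\omega_1}(\A)$. Some binary member of $C$ violates $P$, so $P$ is not limit Horn definable, by Proposition~\ref{prop:sound}.
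\end{rem}

\subsection{Infinite arities}
In Theorem~\ref{thm:const}, a surjective homomorphism $\A^\N\to\A$ could still witness that $P$ is undefinable. The next example excludes all such witnesses.

\begin{thm}
There is an $\aleph_0$-categorical structure $\A$ in a finite language such that $P$ is not positive Horn definable in $\A$, although for every set $I$ all surjective homomorphisms $\A^I\to\A$ preserve $P$.
\end{thm}

\begin{proof}
Let $A=\{0,1\}^\per$ with the pointwise Boolean operations. This is a countable atomless Boolean algebra. Let $\pi(a):=a(0)$, let $\approx$ be the kernel of $\pi$, and let $\A$ be the algebra expanded by $G_=$ and $G_{\neq}$. By the usual back-and-forth argument for atomless algebras, the orbit of an $n$-tuple is determined by which of its $2^n$ minterms are nonzero and which one is sent to $1$ by $\pi$. So $\A$ is $\aleph_0$-categorical.

The map $x\mapsto\pi\circ x$ from $A^\per$ onto $\{0,1\}^\per=A$ is a Boolean homomorphism satisfying (i). It is thus a surjective periomorphism, and it violates $P$ as before. Hence $P$ is not positive Horn definable.

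Let $f:\A^I\to\A$ be a surjective homomorphism. By Lemma~\ref{lem:guard} it suffices to exclude (i). If (i) holds, then $f$ factors through a surjective Boolean homomorphism $g$ from the power set of $I$ to $A$. Choose pairwise disjoint nonzero $a_0,a_1,\ldots\in A$ and sets $X_n$ with $g(X_n)=a_n$. Replacing $X_n$ by $X_n\setminus\bigcup_{m<n}X_m$, we may assume the $X_n$ are disjoint. For $Z\subseteq\N$, the element $g(\bigcup_{n\in Z}X_n)$ lies above $a_n$ if $n\in Z$, and is disjoint from $a_n$ otherwise. This gives uncountably many elements of $A$, a contradiction.
\end{proof}

\subsection{Model-complete cores}
Both examples so far have endomorphisms with finite image. The failure persists when all endomorphisms are elementary embeddings.

\begin{thm}
There is a homogeneous model-complete core $\A$ in a finite relational language with a unary relation $R$ that is preserved by all surjective polymorphisms but is not positive Horn definable.
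\end{thm}

\begin{proof}
Let $\mathcal K$ be the class of finite sets that are partitioned into \emph{colours} $Q_0,Q_1,Q_2$ and carry a ternary relation $x\sim_py$ such that each $\sim_p$ is an equivalence relation, with at most two classes when $p\notin Q_2$.

Two members can be amalgamated on their union, also when the common part is empty. For $p\in Q_2$ in the common part, take the equivalence relation generated by the two sides. For other $p$ in the common part, merge the two classes of $p$ and put all remaining points in a second class. For $p$ on one side only, add the missing points to the class of $p$.

Let $\A$ be the Fra\"iss\'e limit, expanded by $\neq$ and by the complement $x\apart_py$ of $x\sim_py$. Its endomorphisms are embeddings and it eliminates quantifiers, so it is a model-complete core. Put $R:=Q_0\cup Q_1$.

Let $f$ be a surjective $k$-ary polymorphism, let $p_0,\ldots,p_{k-1}\in R$, and put $q=f(\bar p)$. If $x_i\sim_{p_i}y_i$ for all $i$, then $f(\bar x)\sim_qf(\bar y)$. So $\sim_q$ has at most $2^k$ classes. For $q\in Q_2$ it would have infinitely many, by the extension property. Hence $f$ preserves $R$.

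It remains to find a surjective periomorphism that violates $R$. Let $\mathcal F$ be the set of nonempty finite injective partial homomorphisms $f$ from $\A^\per$ to $\A$ such that $f(p)\in R$ implies $p(i)\in R$ for all $i$. Note that $x\apart_py$ holds in $\A^\per$ only if it holds in \emph{every} coordinate. For $q_j\in Q_j$, the map $\langle q_0q_1\rangle\mapsto q_2$ belongs to $\mathcal F$ and violates $R$. By back and forth, the following two claims finish the proof. Let $f\in\mathcal F$ have domain $D$.

\medskip\noindent\emph{Claim 1.} For every $d\in A^\per\setminus D$, some extension of $f$ in $\mathcal F$ is defined at $d$.

\smallskip\noindent\emph{Proof of Claim 1.} We describe a one-point extension $f(D)\cup\{b\}$ in $\mathcal K$, and map $d$ to $b$. Give $b$ the colour of $d$ if all $d(i)$ have the same colour, and colour $Q_2$ otherwise. Define $\sim_b$ by transporting the relation $x(0)\sim_{d(0)}y(0)$ from $D\cup\{d\}$. For $p\in D$, place $b$ in $\sim_{f(p)}$ by the first rule that applies.
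\begin{itemize}
\item If $d\sim_px$ for some $x\in D$, put $b$ in the class of $f(x)$. This is correct because $d\sim_py$ implies $x\sim_py$, and $d\apart_py$ implies $x\apart_py$.
\item If $f(p)\in Q_2$, put $b$ in a new class.
\item Otherwise each $\sim_{p(i)}$ has at most two classes. So the elements $x\in D$ with $d\apart_px$ are pairwise $\sim_p$-equivalent, and their images lie in one class. Put $b$ in the other class, creating it if necessary. If there is no such $x$, use any existing class.
\end{itemize}
Realizing $b$ in $\A$ gives a member of $\mathcal F$.\hfill$\dashv$

\medskip\noindent\emph{Claim 2.} For every $b\in A\setminus f(D)$, some extension of $f$ in $\mathcal F$ takes the value $b$.

\smallskip\noindent\emph{Proof of Claim 2.} Let $n$ be a common period of $D$. For $i<n$, the set $\{x(i)\mid x\in D\}$ has finitely many one-point extensions in $\mathcal K$ by a point with the colour of $b$. Choose a periodic $c$, with all entries of that colour, such that each of these extensions is realized by some $c(j)$ with $j\equiv i\pmod n$. Then $c\notin D$.

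Let $p,x,y\in D\cup\{c\}$, where $x\ne y$ and at least one of the three is $c$. A new point can be placed inside or outside any given class. Its own equivalence relation can join or separate any two distinct points. Hence $x\sim_py$ holds in some coordinate and fails in another, so neither $x\sim_py$ nor $x\apart_py$ holds in $\A^\per$. It follows that $f\cup\{(c,b)\}\in\mathcal F$.
\end{proof}

\section{Quantifier alternation}

By Corollary~\ref{cor:cat}, $\omega$ derivatives always suffice in the $\aleph_0$-categorical case. We show that no finite number does.

Take the Fra\"iss\'e limit of all finite structures with a reflexive symmetric relation $E$, called \emph{adjacency}, and two unary relations $U$ and $W$. Let $\M$ be its expansion by the complement $\overline U$ of $U$ and by
\[
T(z,y,z',p)\ :\Longleftrightarrow\ E(y,z')\wedge\big(U(z)\to(E(y,z)\vee W(p)\vee U(z'))\big).
\]
Then $\M$ is homogeneous in a finite relational language. Let $R_n$ be defined by $W(p_1)\vee\cdots\vee W(p_n)$.

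\begin{thm}\label{thm:strict}
For every $m\ge0$, the relation $R_{m+2}$ is $\pH_{m+1}$-definable but not $\pH_m$-definable in $\M$. Consequently $\Pol_0(\M)\supsetneq\Pol_1(\M)\supsetneq\cdots$.
\end{thm}

\begin{proof}
Put $n=m+2$. We view the evaluation of a prenex formula as a game between an existential and a universal player. Consider the formula
\[
\exists y_1z_1\,\forall z_0y_2\,\exists z_2\,\forall y_3\,\exists z_3\cdots\forall y_n\,\exists z_n\
\Big(\overline U(z_n)\wedge\bigwedge_{i=1}^nT(z_{i-1},y_i,z_i,p_i)\Big),
\]
which has $n-1=m+1$ universal blocks. If $W(p_j)$ holds, the existential player wins by choosing each $z_i$, $i\ge1$, adjacent to $y_i$ and in $U$ exactly when $i<j$. If no $W(p_j)$ holds, the universal player chooses $z_0\in U$ not adjacent to $y_1$, and for $i\ge2$ chooses $y_i$ not adjacent to $z_{i-1}$. The constraints then force $U(z_1),\ldots,U(z_n)$ in turn, so he wins. Thus the formula defines $R_n$.

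For the lower bound, suppose that $\varphi\in\pH_m$ defines $R_n$. Number its existential blocks $1,\ldots,m+1$, and index the coordinates of $M^n$ by $1,\ldots,n$. Choose $q_1,\ldots,q_n\in U^n$ with $q_j(i)\in W$ exactly when $i=j$. Every column of $\bar q$ lies in $R_n$, so $\M^n\models\varphi(\bar q)$. Choose distinct, pairwise adjacent $b_1,\ldots,b_n\in U\setminus W$. We derive the contradiction $\M\models\varphi(\bar b)$ by transferring a winning existential strategy from $\M^n$ to $\M$.

During the play we maintain a finite injective partial map $f$ from $M^n$ to $M$. Existential moves are transferred by $f$, and universal moves by $f^{-1}$. We start with $f(q_j)=b_j$ and call the $q_j$ \emph{initial}. For $d\in M^n$, let $\delta(d)$ be the number of coordinates $i$ with $d(i)\notin U$. Whenever a move is not yet covered by $f$, we add one pair, using the extension property.
\begin{itemize}
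\item Suppose the strategy plays a new $d$ in existential block $r$. Let $f(d)$ be a new element of $W$ that is adjacent to all earlier values of $f$, and that lies in $U$ exactly when $\delta(d)\le r$. Call $d$ \emph{existential of round $r$}.
\item Suppose the universal player plays a new $b$ in $\M$. Choose $c\in M^n$ so that each $c(i)$ lies outside $W$, lies in $U$ exactly when $b$ does, and is not adjacent to $d(i)$ for any earlier $d$. Since $E$ is reflexive, $c$ is new. Put $f(c)=b$, and call $c$ \emph{universal}.
\end{itemize}
It suffices to show that the final map $f$ is a partial homomorphism.

If two distinct elements of its domain are adjacent in $\M^n$, then both are initial or the later one is existential. In both cases their images are adjacent, so $E$ is preserved. As $n\ge2$, only existential elements can lie in $W^n$, so $W$ is preserved. Next, observe:
\begin{equation}\label{eq:delta}
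\text{if $d$ is not existential, then $\delta(d)\in\{0,n\}$, and $f(d)\in U$ exactly when $\delta(d)=0$.}
\end{equation}
Since every round $r$ satisfies $0<r<n$, it follows that $U$ and $\overline U$ are preserved.

Finally, let $T(z,y,z',p)$ hold in $\M^n$ for elements in the domain of $f$. We already know that $f(y)$ and $f(z')$ are adjacent. Assume that $f(z)\in U$, that $f(y)$ and $f(z)$ are not adjacent, and that $f(p)\notin W$. We must show $f(z')\in U$.

The elements $y,z$ are distinct and not both initial, and the later of them must be universal. So they are non-adjacent in every coordinate. The element $p$ is not existential, so $p(i)\in W$ for at most one $i$. Reading $T$ in each coordinate, we get
\[
\delta(z')\le\delta(z)+1.
\]

\noindent\emph{Case 1:} $z$ is not existential. Then $\delta(z)=0$, so $\delta(z')\le1<n$. If $z'$ is existential, then $f(z')\in U$ because its round is at least $1$. Otherwise $f(z')\in U$ by \eqref{eq:delta}.

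\medskip\noindent\emph{Case 2:} $z$ is existential of round $r$. Then $\delta(z)\le r$, and $y$ is universal and later than $z$. In particular $r\le m$, so $\delta(z')\le r+1<n$. If $z'$ is not existential, apply \eqref{eq:delta}. If $z'$ is existential, it was added after $y$, because it is adjacent to $y$ in $\M^n$. Its round is then at least $r+1$, and so $f(z')\in U$.

\medskip
This proves the lower bound. The statement about clones follows from Corollary~\ref{cor:cat}.
\end{proof}

A $\Pi_t$ formula has at most $\lceil t/2\rceil$ universal blocks. Taking $R_{\lceil t/2\rceil+2}$ answers the question of Chen and M\"uller.

\begin{cor}\label{cor:question}
For every $t$, some positive quantifier-free formula is preserved by all surjective periomorphisms of $\M$ but is not equivalent in $\M$ to any $\Pi_t$ positive Horn formula.\qed
\end{cor}

\section{Discussion}

Example~\ref{exa:even} shows that the periomorphisms of an arbitrary structure do not characterize ordinary positive Horn definability. One can still characterize it by passing to elementarily equivalent structures, as Svenonius~\cite{Svenonius} did for first-order definability. The proof below combines the methods of Lyndon~\cite{Lyndon} and Bing~\cite{Bing}. That combination is used in~\cite[Section~9]{CM} for $\aleph_0$-categorical structures isomorphic to their squares; we apply it to the theory of a periodic power.

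\begin{thm}\label{thm:all}
Let $\A$ be a structure of any cardinality, and let $R$ be a relation on $A$. Then $R$ is positive Horn definable in $\A$ if and only if, for every countable $(\B,S)$ elementarily equivalent to $(\A,R)^\per$, all surjective endomorphisms of $\B$ preserve $S$.
\end{thm}

\begin{proof}
Write $(\A,R)^\per=(\A^\per,R^\per)$. By Lemma~\ref{lem:los}, a positive Horn definition of $R$ also defines $R^\per$, and hence $S$. This gives the forward direction.

For the converse, we first show that $R^\per$ has a positive definition in $\A^\per$. Suppose not. By compactness there are a countable $(\B,S)\equiv(\A,R)^\per$ and tuples $\bar a\in S$ and $\bar b\notin S$ such that every positive formula in the language of $\A$ that is true of $\bar a$ is true of $\bar b$. For $c\in B$, consider the sets
\[
\{\psi(\bar b,x)\mid\psi\text{ positive},\ \B\models\psi(\bar a,c)\},\qquad
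\{\neg\psi(\bar a,x)\mid\psi\text{ positive},\ \B\not\models\psi(\bar b,c)\}.
\]
The first is finitely satisfiable because positive formulas are closed under $\wedge$ and $\exists$. The second is finitely satisfiable because they are closed under $\vee$ and $\forall$. So in a countable elementary extension we can append $c$ to either tuple and a matching element to the other. Repeat this along an elementary chain of length $\omega$, treating every element on both sides. The union has a surjective endomorphism that sends $\bar a$ to $\bar b$, a contradiction.

Thus $R^\per$ is defined by some $\varphi=\bar Q\bar y\bigvee_{j<m}\psi_j$, where $\bar Q\bar y$ is a quantifier prefix and the $\psi_j$ are conjunctions of atoms. Put $\varphi_j:=\bar Q\bar y\psi_j$. Each $\varphi_j$ implies $\varphi$, so $\varphi_j(\A)\subseteq R$ by Lemma~\ref{lem:los}. Suppose that for each $j<m$ there is $\bar a_j\in R\setminus\varphi_j(\A)$. Splitting $\N$ into residue classes modulo $m$ gives
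\[
(\A^\per,\langle\bar a_0\cdots\bar a_{m-1}\rangle)\cong\prod_{j<m}(\A^\per,\langle\bar a_j\rangle).
\]
The left side satisfies $\varphi$. In the $j$th factor on the right, the universal player has a winning strategy against $\varphi_j$. Playing these strategies simultaneously falsifies every $\psi_j$ in the product, a contradiction. So some $\varphi_j$ defines $R$.
\end{proof}

We end with two questions.

\medskip\noindent$\bullet$ Do surjective polymorphisms characterize positive Horn definability in structures that are first-order definable in $(\mathbb Q,<)$? By Theorem~\ref{thm:const}, the answer becomes negative once a constant is allowed.

\medskip\noindent$\bullet$ Corollary~\ref{cor:question} concerns equivalence in one structure. It does not settle the question of Y.~Chen and Flum, recorded in~\cite[Section~9]{CM}, whether Lyndon's preservation theorem respects the classes $\Pi_t$ over all structures. Can the construction of $\M$ be adapted to that setting?

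\end{document}
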